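\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{wc}{Wilson's Conjecture}
\newtheorem{q}{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Nott}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Gal}{\mathop{\rm Gal}\nolimits}
\newcommand{\fin}{{\rm fin}}

\begin{document}

\title[Free subgroups of the Nottingham group]
{Free subgroups of the Nottingham group in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E18; Secondary 20E05, 12F10, 11T06}
\maketitle

\tableofcontents

\section*{Introduction}

For a field $k$, let $\Nott(k)$ be the set of power series
$t+c_2t^2+c_3t^3+\cdots$ with coefficients in $k$.
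With substitution as the product, $\Nott(k)$ is a group,
called the {\it Nottingham group} over $k$.
We write $h^{\circ j}$ for the $j$-th power of $h$ in this group.
When $k=\F_p$, it is a finitely generated pro-$p$ group.
Background can be found in the surveys \cite{Babenko} and \cite{Camina2}.

The following conjecture is attributed to J.~S.~Wilson.

\begin{wc}
The subgroup of $\Nott(\F_2)$ generated by $t+t^3$ and $t+t^4$
is free of rank two.
\end{wc}

Free subgroups of $\Nott(\F_p)$ are known to be plentiful.
Camina~\cite{Camina1} embedded every countably based pro-$p$ group
in $\Nott(\F_p)$, and Szegedy~\cite{Szegedy} proved that almost every pair
of elements generates a free group.
Neither theorem decides the question for a given pair.

The classical results on given pairs concern translations and powers.
White~\cite{White} proved that the real functions $x+1$ and $x^p$
generate a free group for each odd prime $p$.
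Cohen~\cite{Cohen} showed that the translations and the positive rational powers
generate their free product, and Cohen--Glass~\cite{CG} studied such groups
over other fields, including fields of positive characteristic.
For explicit free groups of power series in characteristic zero,
see \cite[Section~7]{CCGS}.
As far as we know, Wilson's Conjecture has remained open.

In this paper we prove the conjecture as a special case of a theorem
on free products.
From now on, $k$ has characteristic two.
For $n\geq 1$, the {\it Dickson polynomial} $D_n\in \F_2[t]$ is defined by
$$
D_n(u+u^{-1})=u^n+u^{-n}.
$$
It satisfies $D_m\circ D_n=D_{mn}$, and lies in $\Nott(\F_2)$ when $n$ is odd.
For example, $D_3=t+t^3$.
Let $\D$ be the subgroup of $\Nott(k)$ generated by $D_n$ for all odd $n$.
Since $\deg D_n=n$, it is the free abelian group with basis
$\{ D_\ell\mid \ell \text{ is an odd prime}\}$.
We also fix an additive polynomial
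$$
f=t+a_1t^2+a_2t^4+\cdots +a_rt^{2^r}\in k[t],
\quad\text{where } r\geq 1 \text{ and } a_r\neq 0.
$$
The group $\langle f\rangle$ is infinite cyclic,
because $\deg f^{\circ j}=2^{rj}$ for $j\geq 1$.

\begin{tthm}\label{thm:main}
Let $k$ be any field of characteristic two, and let $f$ be as above.

\noindent{\rm (i)}
If $r\geq 2$, then the subgroup of $\Nott(k)$ generated by $\D$ and $f$
is the free product $\D *\langle f\rangle$.

\noindent{\rm (ii)}
For every $r\geq 1$, the subgroup of $\Nott(k)$ generated by $t+t^3$ and $f$
is free of rank two.
In particular, Wilson's Conjecture is true.
\end{tthm}

Our method is the following.
A word in the generators and their inverses determines
a tower of function fields,
in which each inverse letter adjoins a root of a polynomial.
We prove that, for a reduced word, all these polynomials are irreducible.
The idea of obtaining freeness from the degrees in such a tower
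goes back to \cite{White} and \cite{Cohen}.
In our case, a step of the tower can be unramified at every place,
so its irreducibility cannot be read off from ramification.
We show instead that a reducible step forces two Artin--Schreier classes,
defined at the two ends of the word, to be equal.
An argument with elements of odd order in Galois groups moves this equality
to a rational function field.
There we exclude it by looking at poles and leading terms.

In Section~\ref{sect:main}, we state the irreducibility theorem
and deduce Theorem~\ref{thm:main}.
Section~\ref{sect:AS} collects facts about Artin--Schreier classes,
and states the result needed over the rational function field
(Proposition~\ref{prop:key}).
Section~\ref{sect:descent} contains the Galois-theoretic argument.
We prove the irreducibility theorem in Section~\ref{sect:pf1},
and Proposition~\ref{prop:key} in Section~\ref{sect:pf2}.
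We end with two questions.

\section{Main result}\label{sect:main}

Since $\Nott(k)$ is a subgroup of $\Nott(\bar{k})$,
we assume in the rest of the paper that $k$ is algebraically closed.
Let $\Lambda$ be the set of all odd primes if $r\geq 2$,
and let $\Lambda=\{ 3\}$ if $r=1$.
Let $\D_\Lambda$ be the group generated by $D_\ell$ for $\ell\in\Lambda$.
Both parts of Theorem~\ref{thm:main} follow once we know that the natural map
$\D_\Lambda *\langle f\rangle\to \Nott(k)$ is injective.

A {\it letter} is a pair $(h,\epsilon)$,
where $h\in \{ f\}\cup \{ D_\ell\mid \ell\in\Lambda\}$
and $\epsilon\in\{ 1,-1\}$.
It is {\it forward} if $\epsilon=1$, and {\it backward} if $\epsilon=-1$.
It is an {\it $f$-letter} if $h=f$, and a {\it $D$-letter} otherwise.
A {\it word} of length $m$ is a sequence
$w=((h_1,\epsilon_1),\ldots ,(h_m,\epsilon_m))$ of letters.
We denote by $d_+(w)$ (resp.\ $d_-(w)$) the product of $\deg h_i$
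over the forward (resp.\ backward) letters of $w$.

\begin{definition}
A word is {\it reduced} if it satisfies the following conditions:

\noindent(R1)
Any two adjacent $f$-letters have the same direction.

\noindent(R2)
In any block of consecutive $D$-letters,
no backward letter precedes a forward letter,
and no $D_\ell$ occurs in both directions.
\end{definition}

A {\it chain} of type $w$ is a sequence $(x_0,\ldots ,x_m)$ of elements
of an extension field of $k$ such that $x_0\notin k$ and
\begin{equation}\label{eq:chain}
x_i=h_i(x_{i-1})\ \text{ if }\epsilon_i=1,\qquad
x_{i-1}=h_i(x_i)\ \text{ if }\epsilon_i=-1
\end{equation}
for $i=1,\ldots ,m$.
Every $x_i$ is then transcendental over $k$.
We put $K_{i,j}=k(x_i,\ldots ,x_j)$ for $i\leq j$,
and call $(x_i,\ldots ,x_j)$ a {\it subchain}.
The reversed sequence $(x_m,\ldots ,x_0)$ is also a chain.
Its type is obtained by reversing the order of the letters
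and changing all directions.
If $w$ is reduced, then so are the types of the subchains
and of the reversed chain.

Each word has a {\it standard chain} in $k((t))$,
defined by $x_0=t$ and $x_i=h_i^{\circ \epsilon_i}(x_{i-1})$.

\begin{thm}\label{thm:degree}
Let $(x_0,\ldots ,x_m)$ be a chain of reduced type $w$. Then
$$
[K_{0,m}:k(x_0)]=d_-(w)\quad\text{and}\quad
[K_{0,m}:k(x_m)]=d_+(w).
$$
\end{thm}

We first derive Theorem~\ref{thm:main} from this theorem.
Suppose that the map $\D_\Lambda *\langle f\rangle\to \Nott(k)$
has a nontrivial kernel.
The map is injective on each factor.
Hence, after a conjugation, we obtain a relation
$$
\delta_s\circ f^{\circ e_s}\circ\cdots\circ\delta_1\circ f^{\circ e_1}=t
$$
with $s\geq 1$, $e_i\neq 0$ and $\delta_i\in\D_\Lambda\setminus\{ t\}$.
We spell out the left-hand side, from right to left, as a word $w$.
The factor $f^{\circ e_i}$ gives $|e_i|$ equal $f$-letters.
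Write $\delta_i=D_b^{\circ (-1)}\circ D_a$ with $\gcd (a,b)=1$.
This factor gives forward letters for the prime factors of $a$,
followed by backward letters for the prime factors of $b$,
counted with multiplicity.
The word $w$ is reduced, begins with an $f$-letter and ends with a $D$-letter.
Hence the concatenation $ww$ is reduced as well.

Let $m$ be the length of $w$, and $(x_0,\ldots ,x_{2m})$ the standard chain of $ww$.
The relation says that $x_m=x_0$, so $x_{m+i}=x_i$ for $i=0,\ldots ,m$.
Thus $K_{0,2m}=K_{0,m}$, and Theorem~\ref{thm:degree} gives
$d_-(w)^2=d_-(w)$ and $d_+(w)^2=d_+(w)$.
This is impossible for a nonempty word.
Therefore, Theorem~\ref{thm:main} follows from Theorem~\ref{thm:degree}.

The following example, which is not used later,
shows that a step can be unramified everywhere.
Let $f=t+t^4$, and consider a chain with
$$
x_1=f(x_0),\quad x_2=D_3(x_1),\quad x_3=f(x_2),\quad
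x_3=D_3(x_4),\quad x_4=f(x_5).
$$
Then $x_4^3+x_4=x_1^{12}+x_1^4+x_1^3+x_1$.
At a pole of $x_1$, it follows that $x_4+\zeta x_1^4$ is regular
for some $\zeta\in\F_4^{\times}$, and we have $\zeta x_1^4=f(\zeta x_0^4)$.
At the other places, $x_4$ is regular.
Since $f'=1$, the extension $K_{0,5}/K_{0,4}$ is unramified.
By Theorem~\ref{thm:degree}, its degree is nevertheless four.

\section{Artin--Schreier classes}\label{sect:AS}

Let $K$ be a field of characteristic two.
For $a,b\in K$, we say that $a\equiv b$ {\it in} $K$
if $a+b=y^2+y$ for some $y\in K$.
The classes of this relation form an additive group $H(K)$.
We use the same symbol for a class and for its images in larger fields,
and we say in which field an equality holds.
An extension $L$ of $K$ {\it splits} $\chi\in H(K)$ if $\chi=0$ in $L$.
If $a$ represents $\chi$, then $K\langle\chi\rangle=K\langle a\rangle$ denotes
the field obtained by adjoining a root of $T^2+T+a$ to $K$.
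Composita are taken in a fixed algebraically closed field.

By Artin--Schreier theory, $\chi\mapsto K\langle\chi\rangle$ is a bijection
from the nonzero classes to the separable quadratic extensions of $K$,
and the classes split by $K\langle\chi\rangle$ are exactly $0$ and $\chi$.
Hence an extension of odd degree splits no nonzero class.

We call a finite separable extension a {\it $2$-tower} if it is obtained
by a finite sequence of quadratic extensions,
and a {\it mixed tower} if it is obtained by a finite sequence of extensions
each of which is quadratic or of odd degree.
Trivial extensions are allowed.
For $x\notin k$, the extension $k(x)/k(f(x))$ is Galois,
and its group consists of the translations by the roots of $f$.
Hence $K(x)/K$ is a Galois extension and a $2$-tower
for every field $K$ containing $k(f(x))$.

Next we recall some standard facts about Dickson polynomials (cf.~\cite{LMT}).
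Let $n=2s+1\geq 3$, and put $E_n=1+D_1+\cdots +D_s$.
Then $E_n(u+u^{-1})=\sum_{i=-s}^su^i$, so
\begin{equation}\label{eq:E}
D_n=tE_n^2\quad\text{and}\quad D_n'=E_n^2.
\end{equation}
The roots of $E_n$ are the $s$ distinct nonzero elements $\zeta+\zeta^{-1}$,
where $\zeta^n=1$ and $\zeta\neq 1$.
Since $D_i$ has no term of degree $i-1$, we have
\begin{equation}\label{eq:top}
E_n=t^s+t^{s-1}+\cdots\quad\text{and}\quad D_n=t^n+t^{n-2}+\cdots .
\end{equation}
Only odd powers of $t$ occur in $D_n$.
By (\ref{eq:top}), the sum of the roots of $E_n$ is $1$,
while the sum of the roots of $D_n+v$ is $0$ for every $v\in k$.

Part (iii) of the next lemma is a simple case of the principle,
due to Fried~\cite{Fried}, that reducibility is caused by a common splitting field.

\begin{lem}\label{lem:dickson}
Let $K$ be an extension field of $k$, let $a,b\in K\setminus k$,
and let $\ell$ be an odd prime.

\noindent{\rm (i)}
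The polynomial $D_\ell(T)+a$ is separable.
Its splitting field over $K$ contains $K\langle 1/a\rangle$,
and has degree $1$ or $\ell$ over $K\langle 1/a\rangle$.

\noindent{\rm (ii)}
We have $1/D_\ell(t)\equiv 1/t$ in $k(t)$.

\noindent{\rm (iii)}
Assume that $D_\ell(T)+a$ and $D_\ell(T)+b$ are irreducible over $K$,
and let $y$ and $z$ be respective roots.
If $[K(y,z):K]<\ell^2$, then $1/a\equiv 1/b$ in $K$.
\end{lem}

\begin{proof}
(i) Take $v$ and $u$ with $v+v^{-1}=a$ and $u^\ell=v$.
Since $(v/a)^2+v/a=1/a^2\equiv 1/a$, we have $K(v)=K\langle 1/a\rangle$.
The roots of $D_\ell(T)+a$ are $y_\zeta=\zeta u+(\zeta u)^{-1}$ for $\zeta^\ell=1$.
They are distinct because $u\notin k$.
Since $y_\zeta+\zeta^{-1}y_1=(\zeta+\zeta^{-1})u$, the splitting field is $K(u)$.
This is a Kummer extension of $K(v)$ of degree $1$ or $\ell$.

(ii) Take $u$ with $u+u^{-1}=t$.
Then $k(u)=k(t)\langle 1/t\rangle$ contains $u^\ell$, so it splits $1/D_\ell(t)$.
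This class is nonzero in $k(t)$, because it has a simple pole at $0$.
Hence it equals the class of $1/t$.

(iii) Let $\Omega_a$ and $\Omega_b$ be the two splitting fields.
By assumption, $D_\ell(T)+b$ is reducible over $\Omega_a$.
Hence $\Gal(\Omega_b/\Omega_a\cap\Omega_b)$ is an intransitive normal subgroup
of a transitive group of prime degree, and so is trivial.
Thus $\Omega_b\subset\Omega_a$, and $\Omega_a=\Omega_b$ by symmetry.
By (i), the Galois group of this field over $K$ has order $\ell$ or $2\ell$.
It has a unique subgroup of order $\ell$,
whose fixed field is both $K\langle 1/a\rangle$ and $K\langle 1/b\rangle$.
\end{proof}

The following proposition is proved in Section~\ref{sect:pf2},
independently of Sections~\ref{sect:descent} and~\ref{sect:pf1}.

\begin{prop}\label{prop:key}
Let $\ell,\ell'\in\Lambda$, $j\geq 1$ and $\chi,\eta\in k(t)$. If
$$
\chi(D_\ell(t))\equiv \eta\bigl(D_{\ell'}(f^{\circ j}(t))\bigr)
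\quad\text{in }k(t),
$$
then $\chi\equiv\eta\equiv 0$ in $k(t)$.
\end{prop}

We use it in the following symmetric form.
Let $x,y\notin k$ be joined by a chain whose type consists of $j\geq 1$
equal $f$-letters, so that $y=f^{\circ j}(x)$ or $x=f^{\circ j}(y)$.
Then the map
\begin{equation}\label{eq:inj}
H\bigl(k(D_\ell(x))\bigr)\oplus H\bigl(k(D_{\ell'}(y))\bigr)\to H(k(x,y)),
\qquad (\chi,\eta)\mapsto \chi+\eta
\end{equation}
is injective for all $\ell,\ell'\in\Lambda$.

\section{Descent of classes}\label{sect:descent}

The Galois theory that we need is contained in the following lemma.

\begin{lem}\label{lem:disjoint}
Let $F\subset F_1\subset N_0$ and $F\subset L$ be finite separable extensions,
let $\beta\in H(N_0)$ be nonzero, and let $\ell$ be an odd prime.
Assume the following conditions$:$

\noindent{\rm (a)}
$[F_1:F]=\ell$, and the degree of the Galois closure of $F_1/F$ divides $2\ell$.

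\noindent{\rm (b)}
$N_0/F_1$ is a $2$-tower, and $L/F$ is a mixed tower.

\noindent{\rm (c)}
$[F_1L:L]=\ell$.

\noindent{\rm (d)}
$N:=N_0\langle\beta\rangle$ splits no nonzero element of $H(F)$.

\noindent
Then $\beta\neq 0$ in $N_0L$.
\end{lem}

\begin{proof}
Let $\Omega$ and $\Omega_1$ be the Galois closures of $N/F$ and $F_1/F$,
and put $G=\Gal(\Omega/F)$ and $U=\Gal(\Omega/N)$.
Each conjugate of $N$ is a $2$-tower over a subfield of $\Omega_1$.
Hence $\Omega/\Omega_1$ is a $2$-tower, and $|G|=2^e\ell$ for some $e\geq 0$.
Let $G^0$ be the subgroup of $G$ generated by the elements of order $\ell$.
It is normal, and $G/G^0$ is a $2$-group.
If $G^0U\neq G$, then $G^0U$ lies in a subgroup of index two,
so $N$ contains a quadratic extension of $F$.
This is excluded by (d).
Hence $G^0U=G$.

Choose a tower $F=L_0\subset\cdots\subset L_s=L$ in which each step
is quadratic or of odd degree,
and regard $G_i=\Gal(\Omega L_i/L_i)$ as a subgroup of $G$.
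The index
$$
[G_i:G_{i+1}]=[\Omega L_i\cap L_{i+1}:L_i]
$$
divides $[L_{i+1}:L_i]$.
By (c), the order of $G_s$ is divisible by $\ell$.
Since $|G|=2^e\ell$, each index $[G_i:G_{i+1}]$ is a power of two,
and is therefore $1$ or $2$.
A subgroup of index at most two contains all the elements of odd order.
By induction on $i$, we get $G^0\subset G_s$.

Consequently, $G_sU=G$.
Thus $G_s$ acts transitively on the conjugates of a primitive element of $N/F$,
and so $[NL:L]=[N:F]$.
Since $[N_0L:L]\leq [N_0:F]<[N:F]$, we conclude that $NL\neq N_0L$.
\end{proof}

We say that a chain is {\it full} if its type is reduced,
and all its subchains, including itself,
satisfy the two equalities of Theorem~\ref{thm:degree}.
Dividing the equalities for two subchains, we see that a full chain satisfies
\begin{equation}\label{eq:full}
\begin{aligned}
{}[K_{i,j}:K_{i,j-1}]&=\deg h_j &&\text{if } i<j \text{ and } \epsilon_j=-1,\\
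[K_{i-1,j}:K_{i,j}]&=\deg h_i &&\text{if } i\leq j \text{ and } \epsilon_i=1.
\end{aligned}
\end{equation}
For letters of the opposite directions, these extensions are trivial.
It follows that $K_{i',j'}/K_{i,j}$ is a mixed tower
whenever $i'\leq i\leq j\leq j'$.

\begin{lem}\label{lem:first}
Let $(x_0,\ldots ,x_n)$ be a full chain whose first letter is
a backward $D$-letter, and which has no other backward $D$-letter.
Let $\chi\in H(k(x_0))$ be nonzero.

\noindent{\rm (i)}
If the chain has a forward $D$-letter,
then $\chi\neq\beta$ in $K_{0,n}$ for every $\beta\in H(k(x_n))$.

\noindent{\rm (ii)}
In any case, $\chi\neq 0$ in $K_{0,n}$.
\end{lem}

\begin{proof}
(i) Let the $(j+1)$-st letter be the first forward $D$-letter,
say $x_{j+1}=D_\ell(x_j)$.
By (R2), we have $j\geq 2$.
By (R1), the letters with indices $2,\ldots ,j$ are equal $f$-letters.
Hence $K_{1,j}=k(x_1,x_j)$, and (\ref{eq:inj}) shows that
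\begin{equation}\label{eq:inj2}
H(k(x_0))\oplus H(k(x_{j+1}))\to H(K_{1,j})
\end{equation}
is injective.
In particular, $\chi\neq 0$ in $K_{1,j}$.

Take any $\beta\in H(k(x_n))$.
We apply Lemma~\ref{lem:disjoint} to the class $\chi$ and the fields
$$
F=k(x_{j+1}),\quad F_1=k(x_j),\quad N_0=K_{1,j},\quad
L=K_{j+1,n}\langle\beta\rangle .
$$
Condition (a) follows from Lemma~\ref{lem:dickson} (i).
Condition (b) holds because $x_1$ and $x_j$ are joined by $f$-letters
and the chain is full.
By (\ref{eq:full}), we have $[K_{j,n}:K_{j+1,n}]=\ell$.
This gives (c), since $[L:K_{j+1,n}]\leq 2$.
If $N_0\langle\chi\rangle$ splits $\eta\in H(F)$,
then $\eta=0$ or $\eta=\chi$ in $N_0$.
By the injectivity of (\ref{eq:inj2}), only the first case can occur,
and then $\eta=0$ in $F$.
This proves (d).
Therefore, $\chi\neq 0$ in $N_0L=K_{0,n}\langle\beta\rangle$,
which implies that $\chi\neq\beta$ in $K_{0,n}$.

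(ii) If there is a forward $D$-letter, use (i) with $\beta=0$.
Otherwise, the letters with indices $2,\ldots ,n$ are equal $f$-letters.
If $n\geq 2$, then $K_{0,n}=k(x_1,x_n)$, and (\ref{eq:inj}) applies.
If $n=1$, then $K_{0,n}$ has odd degree over $k(x_0)$.
\end{proof}

\begin{prop}\label{prop:descent}
Let $(x_0,\ldots ,x_n)$ be a full chain with at least one backward $D$-letter,
and let the $i$-th letter be the last of them.
Assume that $\alpha\in H(k(x_0))$ and $\beta\in H(k(x_n))$ satisfy
$\alpha=\beta\neq 0$ in $K_{0,n}$.
Then all the letters after the $i$-th are $f$-letters,
and there is a nonzero $\chi\in H(k(x_{i-1}))$ such that $\chi=\beta$ in $K_{i,n}$.
\end{prop}

\begin{proof}
Write $x_{i-1}=D_\ell(x_i)$, and put
$$
F=k(x_{i-1}),\quad F_1=k(x_i),\quad N_0=K_{i,n}=K_{i-1,n},\quad
L=K_{0,i-1}\langle\alpha\rangle .
$$
The class $\beta$ is nonzero in $N_0$.
Condition (a) of Lemma~\ref{lem:disjoint} follows from Lemma~\ref{lem:dickson} (i).
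Every backward letter after the $i$-th is an $f$-letter,
so $N_0/F_1$ is a $2$-tower.
Since the chain is full, $L/F$ is a mixed tower and $[K_{0,i}:K_{0,i-1}]=\ell$.
Hence (b) and (c) hold.

On the other hand, $\beta=0$ in $N_0L=K_{0,n}\langle\alpha\rangle$.
Therefore, (d) must fail.
This means that some nonzero $\chi\in H(F)$ is equal to $0$ or $\beta$ in $N_0$.
Now apply Lemma~\ref{lem:first} to the subchain $(x_{i-1},\ldots ,x_n)$.
Part (ii) shows that $\chi=\beta$ in $N_0$.
Part (i) then shows that this subchain has no forward $D$-letter.
\end{proof}

\section{Proof (I)}\label{sect:pf1}

In this section, we prove Theorem~\ref{thm:degree} by induction on $m$,
assuming Proposition~\ref{prop:key}.
The cases $m\leq 1$ are clear.
Let $m\geq 2$, and assume the theorem for all reduced words of smaller length.
Then every proper subchain of $(x_0,\ldots ,x_m)$ is full.
It is enough to prove the first equality,
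because the second is the first equality for the reversed chain.

If the last letter is forward, then $K_{0,m}=K_{0,m-1}$, and we are done.
So assume that it is backward.
We have to show that
\begin{equation}\label{eq:goal}
[K_{0,m}:K_{0,m-1}]=\deg h_m.
\end{equation}
Put $K=K_{1,m-1}$.
By (\ref{eq:full}), we have $[K(x_m):K]=\deg h_m$.
If the first letter is backward, then $K_{0,m-1}=K$, and (\ref{eq:goal}) follows.
So assume that the first letter is forward.
Then $[K(x_0):K]=\deg h_1$ by (\ref{eq:full}).
If $h_1\neq h_m$, then $\deg h_1$ and $\deg h_m$ are coprime,
and (\ref{eq:goal}) follows again.

It remains to treat the case $h_1=h_m=:h$.
Suppose that (\ref{eq:goal}) fails, that is,
\begin{equation}\label{eq:collision}
[K(x_0,x_m):K]<(\deg h)^2.
\end{equation}
This situation is preserved when the chain is reversed.

\medskip

\noindent{\it Case} 1: $h=f$.
The extensions $K(x_0)/K$ and $K(x_m)/K$ are Galois,
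and their groups are $2$-groups.
By (\ref{eq:collision}), their intersection is larger than $K$,
and hence contains a quadratic extension of $K$.
Their Galois groups restrict isomorphically onto those of
$k(x_0)/k(x_1)$ and $k(x_m)/k(x_{m-1})$, since the degrees agree.
Hence there are $\alpha\in H(k(x_1))$ split by $k(x_0)$
and $\beta\in H(k(x_{m-1}))$ split by $k(x_m)$
such that $\alpha=\beta\neq 0$ in $K$.

The first and the last letters are $f$-letters of opposite directions.
By (R1), there is a $D$-letter between them.
Reversing the chain if necessary, we may assume that there is a backward one.
Let the $i$-th letter be the last backward $D$-letter.
By Proposition~\ref{prop:descent} for $(x_1,\ldots ,x_{m-1})$,
all the later letters are $f$-letters,
and some nonzero $\chi\in H(k(x_{i-1}))$ is equal to $\beta$ in $K_{i,m-1}$.
By (R1), these $f$-letters are backward.
Hence $x_i=f^{\circ (m-i)}(x_m)$ with $m-i\geq 1$, and $K_{i,m-1}\subset k(x_m)$.
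Since $k(x_m)$ splits $\beta$, it splits $\chi$.
This contradicts the injectivity of (\ref{eq:inj}) for $(x,y)=(x_i,x_m)$.

\medskip

\noindent{\it Case} 2: $h=D_\ell$ for some $\ell\in\Lambda$.
By Lemma~\ref{lem:dickson} (iii), we have $1/x_1\equiv 1/x_{m-1}$ in $K$.
By (R2), the word contains an $f$-letter.
Let $p+1$ and $p'$ be the indices of the first and the last $f$-letters,
so that $1\leq p<p'\leq m-1$.
Repeated use of Lemma~\ref{lem:dickson} (ii) gives
$1/x_1\equiv 1/x_p$ and $1/x_{p'}\equiv 1/x_{m-1}$ in $K$.
By (\ref{eq:full}), the degree of $K/K_{p,p'}$ is odd.
Therefore,
\begin{equation}\label{eq:poles}
1/x_p\equiv 1/x_{p'}\quad\text{in }K_{p,p'}.
\end{equation}

We check that this class is nonzero.
Let $(y_p,\ldots ,y_{p'})$ be the standard chain in $k((t))$
of the same type as $(x_p,\ldots ,x_{p'})$.
By (\ref{eq:full}), the equation defining $x_j$ in (\ref{eq:chain})
is irreducible over $K_{p,j-1}$ for $p<j\leq p'$.
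Hence $x_j\mapsto y_j$ defines a $k$-embedding of $K_{p,p'}$ into $k((t))$.
It sends $1/x_p$ to $1/t$, and $1/t\not\equiv 0$ in $k((t))$.

If the subchain $(x_p,\ldots ,x_{p'})$ has only $f$-letters,
then (\ref{eq:poles}) and Lemma~\ref{lem:dickson} (ii) give
$$
1/D_\ell(x_p)\equiv 1/D_\ell(x_{p'})\quad\text{in }k(x_p,x_{p'}).
$$
This contradicts the injectivity of (\ref{eq:inj}).
So the subchain has a $D$-letter.
Reversing the chain if necessary, we may assume that it has a backward one.
Let the $i$-th letter be the last backward $D$-letter of the subchain.
Then $i<p'$.
By Proposition~\ref{prop:descent},
the letters with indices $i+1,\ldots ,p'$ are $f$-letters,
and some nonzero $\chi\in H(k(x_{i-1}))$ is equal in $K_{i,p'}=k(x_i,x_{p'})$
to the class of $1/x_{p'}\equiv 1/D_\ell(x_{p'})$.
This contradicts the injectivity of (\ref{eq:inj}) for $(x,y)=(x_i,x_{p'})$.

\medskip

Hence (\ref{eq:collision}) is impossible, and the induction is complete.

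\section{Proof (II)}\label{sect:pf2}

It remains to prove Proposition~\ref{prop:key}.
We use the usual normal form of an Artin--Schreier class
(cf.~\cite[Section~3.7]{Stichtenoth}).
Every $\chi\in k(t)$ is congruent in $k(t)$ to a unique function of the form
\begin{equation}\label{eq:normal}
\chi_\infty(t)+\chi^{\fin}(t),\qquad
\chi^{\fin}(t)=\sum_{s\in k}\chi_s\Bigl(\frac{1}{t+s}\Bigr),
\end{equation}
where $\chi_\infty$ and the $\chi_s$ are polynomials in $T$
involving only odd powers of $T$, and almost all $\chi_s$ are zero.
Existence follows from the partial fraction expansion,
since $ay^2\equiv\sqrt{a}\,y$ and $a\equiv 0$ for $a\in k$.
Uniqueness holds because every pole of $y^2+y$ has even order.
We call (\ref{eq:normal}) the {\it normal form} of $\chi$.

Put $m_s(\chi)=\deg\chi_s$ for $s\in k$, with $m_s(\chi)=0$ if $\chi_s=0$.
This is the least pole order of an element congruent to $\chi$
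in the completion $k((t+s))$,
and it is zero exactly when $\chi\equiv 0$ in that field.
Hence, for a polynomial $h$,
\begin{equation}\label{eq:etale}
m_s(\chi\circ h)=m_{h(s)}(\chi)\quad\text{if }h'(s)\neq 0.
\end{equation}

In the next two lemmas, we fix $\ell\in\Lambda$ and $c\in k^{\times}$ such that
\begin{equation}\label{eq:c}
c\neq 1\quad\text{or}\quad\ell=3.
\end{equation}
We write $D=D_\ell$ and $E=E_\ell$, and denote by $Z$ the set of roots of $E$.
A rational function or a subset of $k$ is called {\it invariant}
if it is preserved by the translation $t\mapsto t+c$.
The elements of a finite invariant set come in pairs $\{ s,s+c\}$,
so their sum is $0$ or $c$.
The same holds for the roots of a nonzero invariant polynomial,
counted with multiplicity.

\begin{lem}\label{lem:invariant}
If $A\in k[T]$ and $A(D(t))$ is invariant, then $A$ is constant.
In particular, if $S\subset k^{\times}$ is finite and $D^{-1}(S)$ is invariant,
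then $S$ is empty.
\end{lem}

\begin{proof}
Suppose that $A$ is a nonconstant counterexample of least degree.
Then $A$ is not a square, since a square root would be a smaller counterexample.
Hence $A'=A_1^2$ for some nonzero $A_1\in k[T]$.
By (\ref{eq:E}), the derivative of $A(D)$ is the square of $Q=A_1(D)E$.
Thus $Q$ is invariant.
By (\ref{eq:top}), the sum of the roots of $Q$ is $1$.
Hence $c=1$, and so $\ell=3$ by (\ref{eq:c}).
Then $E=t+1$ and $D=t(t+1)^2$.
If $A_1$ vanishes to order $e\geq 0$ at $0$,
then $Q$ vanishes to order $e$ at $0$ and to order $2e+1$ at $1$.
This contradicts the invariance of $Q$.

For the last assertion, take $A=\prod_{v\in S}(T+v)$.
By (\ref{eq:E}), the monic polynomial $A(D)$ has simple roots,
and they form the set $D^{-1}(S)$.
Hence $A(D)$ is invariant.
\end{proof}

\begin{lem}\label{lem:finite}
Let $\chi\in k(t)$ and $\psi=\chi\circ D$.
If $\psi(t+c)\equiv\psi(t)$ in $k(t)$, then $\chi^{\fin}=0$.
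\end{lem}

\begin{proof}
We may assume that $\chi$ is in normal form.
By the uniqueness of the normal form, $\psi^{\fin}$ is invariant.
In other words, $\psi_{s+c}=\psi_s$ for all $s\in k$.
By (\ref{eq:E}) and (\ref{eq:etale}), we have
\begin{equation}\label{eq:offZ}
m_s(\psi)=m_{D(s)}(\chi)\quad\text{for }s\notin Z.
\end{equation}
If $s\in Z$, then $D$ has a double zero at $s$,
so $k((t+s))$ is a quadratic extension of $k((D))$.
By Lemma~\ref{lem:dickson} (ii), it splits $1/D$.
Hence it is the extension $k((D))\langle 1/D\rangle$.
It follows that, for each $s\in Z$,
\begin{equation}\label{eq:onZ}
m_s(\psi)=0\quad\text{if and only if}\quad\chi_0\in\{ 0,T\} .
\end{equation}

We claim that $\chi_0\in\{ 0,T\}$.
First, assume that $c\neq 1$, and suppose that the claim is false.
By (\ref{eq:offZ}) and (\ref{eq:onZ}),
the invariant set $\{ s\in k\mid m_s(\psi)>0\}$ is the disjoint union of
$\{ 0\}$, $Z$ and finitely many fibres $D^{-1}(v)$ with $v\neq 0$.
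The sum of its elements is therefore $1$, which is neither $0$ nor $c$.
This is a contradiction.

Next, assume that $c=1$.
Then $\ell=3$ and $\psi_0=\psi_1$.
Put $z=t+1$, so that $D=z^2(1+z)$.
Suppose that $\chi_0\neq 0$, and let $aT^e$ be its leading term.
If $e\geq 3$, then the expansion of $\psi$ at $t=1$ begins with
$az^{-2e}+az^{-2e+1}$.
Replacing the first term by $\sqrt{a}\,z^{-e}$, we get $m_1(\psi)=2e-1$,
whereas $m_0(\psi)=e$.
If $e=1$, then the identity
$$
1/D=1/t+1/z+1/z^2
$$
gives $\psi_0=aT$ and $\psi_1=(a+\sqrt{a})T$.
In both cases $\psi_0\neq\psi_1$, a contradiction.
This proves the claim.

By the claim, (\ref{eq:offZ}) and (\ref{eq:onZ}),
the invariant set $\{ s\in k\mid m_s(\psi)\geq 3\}$ is the preimage under $D$
of $\{ v\in k^{\times}\mid m_v(\chi)\geq 3\}$.
By Lemma~\ref{lem:invariant}, the latter set is empty.
Hence
$$
\chi^{\fin}=\delta/t+R(t),
$$
where $\delta\in\{ 0,1\}$, and $R$ vanishes at infinity,
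is regular at $0$, and has only simple poles.
Then $R(D)$ also has only simple poles,
and vanishes at infinity to order at least three.
By Lemma~\ref{lem:dickson} (ii), we obtain
$$
\psi^{\fin}=\delta/t+R(D(t)).
$$
If $\delta=1$, then this function has a simple zero at infinity.
However, an invariant rational function belongs to $k(t^2+ct)$,
and so has even order at infinity.
Hence $\delta=0$.
The set of poles of $R(D)$ is now invariant,
and Lemma~\ref{lem:invariant} shows that $R$ has no pole.
Therefore, $\chi^{\fin}=0$.
\end{proof}

We can now prove Proposition~\ref{prop:key}.
We may assume that $\chi$ and $\eta$ are in normal form.
Put
$$
B=f^{\circ j},\quad q=\deg B,\quad
\psi=\chi\circ D_\ell,\quad\varphi=\eta\circ D_{\ell'}.
$$
The hypothesis is that $\psi\equiv\varphi\circ B$ in $k(t)$.
The polynomial $B$ is additive with $B'=1$, so it has $q$ distinct roots.
If $q\geq 4$, we choose a root $c\notin\{ 0,1\}$.
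If $q=2$, then $r=j=1$ and $\ell=\ell'=3$, and we let $c$ be the nonzero root.
In both cases, (\ref{eq:c}) holds and $\psi(t+c)\equiv\psi(t)$.
By Lemma~\ref{lem:finite}, $\chi$ is a polynomial.

Every $v\in k$ has a preimage under $D_{\ell'}\circ B$ at which
the derivative of $D_{\ell'}\circ B$ is nonzero.
Indeed, by (\ref{eq:E}), any preimage will do if $v\neq 0$,
and we may take $0$ if $v=0$.
Since $\psi$ is a polynomial, (\ref{eq:etale}) gives $m_v(\eta)=0$ for all $v$.
Hence $\eta$ is also a polynomial.
Thus $\psi$ and $\varphi$ are polynomials involving only odd powers of $t$.
In particular, $\psi$ is the normal form of $\varphi\circ B$.

If $\eta=0$, then $\psi=0$ and $\chi=0$, as required.
Suppose that $\eta\neq 0$.
Then $M:=\deg\varphi$ is an odd multiple of $\ell'$, so $M\geq 3$.
Write $\varphi(T)=T\varphi_1(T)^2$ with $\deg\varphi_1=(M-1)/2$.
Then
\begin{equation}\label{eq:split}
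\varphi(B)=t\,\varphi_1(B)^2+(B+t)\,\varphi_1(B)^2.
\end{equation}
The first summand involves only odd powers of $t$, and has degree
$$
N:=q(M-1)+1.
$$
The second involves only even powers of $t$, and has degree $qM$.
Hence its normal form has degree at most $qM/2$.
Since
\begin{equation}\label{eq:gap}
N-qM/2=q(M-2)/2+1>0,
\end{equation}
we get $\deg\psi=N$.
In particular, $\chi\neq 0$ and $N=\ell\deg\chi$.

If $q=2$, then $N=2M-1$, while both $N$ and $M$ are divisible by $\ell=\ell'=3$.
This is a contradiction.

If $q\geq 4$, then the left-hand side of (\ref{eq:gap}) is at least three.
Hence the coefficient of $t^{N-2}$ in $\psi$
is equal to that in $t\,\varphi_1(B)^2$.
The polynomial $B$ has no term of degree $q-1$, since $q-1$ is not a power of two.
Therefore, $\varphi_1(B)$ has no term of degree $\deg\varphi_1(B)-1$,
and the coefficient of $t^{N-2}$ in $\psi$ is zero.
On the other hand, let $aT^d$ be the leading term of $\chi$.
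Then $d$ is odd, and the other terms of $\chi$ have degree at most $d-2$.
By (\ref{eq:top}), we have
$$
\psi=\chi(D_\ell)=at^N+at^{N-2}+(\text{terms of lower degree}).
$$
Since $a\neq 0$, this is again a contradiction.

Thus Proposition~\ref{prop:key} is proved,
and with it Theorems~\ref{thm:degree} and~\ref{thm:main}.

\section*{Conclusion}

When $\deg f=2$, we have treated only the Dickson polynomial $D_3$.
The smallest case left by Theorem~\ref{thm:main} is the following.

\begin{q}
Do $\D$ and $t+t^2$ generate their free product in $\Nott(\F_2)$?
\end{q}

One may also enlarge the other factor.
Let $\mathcal{A}$ be the subgroup of $\Nott(\F_2)$ generated by
all the additive polynomials in $\F_2[t]$ with linear term $t$.
Like $\D$, it is free abelian of infinite rank.

\begin{q}
Do $\D$ and $\mathcal{A}$ generate their free product in $\Nott(\F_2)$?
\end{q}

Our proof does not extend to this case as it stands,
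because the analogue of Proposition~\ref{prop:key}
fails for two different additive polynomials.
Indeed, for $A=t+t^2+t^8$ and $B=t+t^4+t^8$, a direct computation gives
$$
D_3(A)\equiv t^{17}+t^9\equiv D_3(B)\quad\text{in }\F_2(t).
$$

\begin{thebibliography}{99}

\bibitem{Babenko}
I.~K.~Babenko,
Algebra, geometry, and topology of the substitution group of formal power series,
Russian Math.\ Surveys {\bf 68} (2013), 1--68.

\bibitem{Camina1}
R.~Camina,
Subgroups of the Nottingham group,
J.~Algebra {\bf 196} (1997), 101--113.

\bibitem{Camina2}
R.~Camina,
The Nottingham group,
in {\it New horizons in pro-$p$ groups},
Progr.\ Math.\ {\bf 184}, Birkh\"auser, Boston, 2000, 205--221.

\bibitem{CCGS}
S.~Cantat, D.~Cerveau, V.~Guirardel and J.~Souto,
Surface groups in the group of germs of analytic diffeomorphisms in one variable,
Enseign.\ Math.\ {\bf 66} (2020), 93--134; arXiv:1909.01581.

\bibitem{Cohen}
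S.~D.~Cohen,
The group of translations and positive rational powers is free,
Quart.\ J.~Math.\ Oxford (2) {\bf 46} (1995), 21--93.

\bibitem{CG}
S.~D.~Cohen and A.~M.~W.~Glass,
Free groups from fields,
J.~London Math.\ Soc.\ (2) {\bf 55} (1997), 309--319.

\bibitem{Fried}
M.~Fried,
The field of definition of function fields and a problem in the reducibility
of polynomials in two variables,
Illinois J.~Math.\ {\bf 17} (1973), 128--146.

\bibitem{LMT}
R.~Lidl, G.~L.~Mullen and G.~Turnwald,
{\it Dickson polynomials},
Longman, Harlow, 1993.

\bibitem{Stichtenoth}
H.~Stichtenoth,
{\it Algebraic function fields and codes}, second edition,
Grad.\ Texts in Math.\ {\bf 254}, Springer, Berlin, 2009.

\bibitem{Szegedy}
B.~Szegedy,
Almost all finitely generated subgroups of the Nottingham group are free,
Bull.\ London Math.\ Soc.\ {\bf 37} (2005), 75--79.

\bibitem{White}
S.~White,
The group generated by $x\mapsto x+1$ and $x\mapsto x^p$ is free,
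J.~Algebra {\bf 118} (1988), 408--422.

\end{thebibliography}

\end{document}
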